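\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\der}{\mathrm d}
\newcommand{\smooth}{\mathcal E}
\newcommand{\csmooth}{\mathcal D}
\newcommand{\cdistr}{\mathcal E'}
\newcommand{\riesz}{I_\alpha}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of unique continuation]{A short proof of unique continuation for Riesz potentials and the normal operator of the X-ray transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{X-ray tomography, normal operator, Riesz potential, unique continuation.}

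\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ilmavirta and M\"onkk\"onen: a compactly supported distribution is zero if it vanishes near a point and its Riesz potential vanishes to infinite order at that point. A single binomial series trades the Riesz kernel for a kernel which is real analytic in the whole space. No density theorem, Kelvin transform, mollification or extension problem is needed. The proof covers every exponent for which the statement is true, and it adapts to distributions without compact support.
\end{abstract}

\maketitle

\section{Introduction}

In medical imaging and in linearized seismology one often has access only to those lines which pass through a small region. Suppose that a compactly supported distribution $f$ on $\R^d$, $d\geq2$, is zero in a nonempty open set $V$ and that its X-ray transform $Xf$ is zero on the lines meeting $V$. Must $f$ be zero everywhere?

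Ilmavirta and M\"onkk\"onen \cite{IM} showed that it must. They deduced this from a unique continuation theorem for Riesz potentials, one of which is the normal operator $N=X^*X$. Their proof shows that the derivatives of the Riesz kernel span a dense set of test functions.

We prove the same theorem by producing just one test function, namely $P(y)=(1+\abs{y}^2)^{-s/2}$ for a suitable $s$. Outside the unit ball $P$ is a series of iterated Laplacians of the Riesz kernel. Unlike that kernel it has no singularity, so unique continuation for $f\ast P$ is just the identity theorem for analytic functions.

\subsection{The main results}

Let $\N=\{0,1,2,\dots\}$ and let $\cdistr(\R^d)$ be the space of compactly supported distributions. For $\alpha\in\R$ write $h_\alpha(y)=\abs{y}^{-\alpha}$. When $\alpha<d$, the Riesz potential of $f\in\cdistr(\R^d)$ is $\riesz f=f\ast h_\alpha$. Outside the support of $f$ it is the smooth function
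\begin{equation}
\label{eq:potential}
\riesz f(x)=\ip{f}{h_\alpha(x-\cdot)},\qquad x\notin\spt(f).
\end{equation}
Only these values matter here, so for $\alpha\geq d$ we take \eqref{eq:potential} as the definition. We call $\alpha$ \emph{admissible} if
\begin{equation}
\label{eq:admissible}
s(s+2-d)\neq0\quad\text{for all } s\in\alpha+2\N.
\end{equation}

\begin{theorem}
\label{thm:main}
Let $\alpha$ be admissible and let $f\in\cdistr(\R^d)$ vanish in an open set $V$. If there is $x_0\in V$ such that $\partial^\beta(\riesz f)(x_0)=0$ for every $\beta\in\N^d$, then $f=0$.
\end{theorem}

Every non-integer is admissible, and so is $\alpha=d-1$ when $d\geq2$. Hence theorem~\ref{thm:main} contains \cite[Theorem 1.1]{IM} in full. It fails for every exponent which is not admissible (see section~\ref{sec:discussion}). Since $N=2I_{d-1}$, we recover the partial data result \cite[Theorem 1.2]{IM}.

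\begin{corollary}
\label{cor:partial}
Let $d\geq2$ and let $f\in\cdistr(\R^d)$ vanish in a nonempty open set $V$. If $Xf=0$ on the set of lines meeting $V$, then $f=0$.
\end{corollary}

The same argument works without compact support.

\begin{theorem}
\label{thm:noncompact}
Let $\alpha<d$ be admissible. Theorem~\ref{thm:main} remains true when $f$ is a finite sum
\begin{equation}
\label{eq:class}
f=\sum_\gamma\partial^\gamma g_\gamma,\qquad\text{where } (1+\abs{\cdot})^{-\alpha}g_\gamma\in L^1(\R^d).
\end{equation}
\end{theorem}

Rapidly decreasing distributions have the form \eqref{eq:class}, so this also contains the two variants of the main theorem given in \cite[Theorems 5.1 and 5.2]{IM}.

\subsection{Applications}

Corollary~\ref{cor:partial} is the uniqueness result behind the applications in \cite{IM} to region of interest tomography, shear wave splitting and travel times recorded by a seismic array. We refer there for the models.

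It is asked in \cite[Section 2.4]{IM} whether rapid decay can be weakened in the partial data problem. Theorem~\ref{thm:noncompact} and formula \eqref{eq:polar} below show that corollary~\ref{cor:partial} holds for continuous functions with $f(y)=O(\abs{y}^{-1-\epsilon})$ at infinity, for any $\epsilon>0$.

\subsection{Related results}
\label{sec:related}

Uniqueness theorems of this type go back to Riesz \cite{Riesz}, who used the Kelvin transform; see \cite[Remark 4.2]{GSU}. The proof in \cite{IM} is of the same kind. An induction over monomials shows that $p(y/\abs{y}^2)h_\alpha(y)$ is a combination of derivatives of $h_\alpha$ for every polynomial $p$. Then $f$ is pulled back by the Kelvin transform, and density of polynomials in the $C^\infty$ topology finishes the proof. Berger and Schilling \cite[Corollary 2.9]{BS} recently gave an elementary proof for the fractional Laplacian, with vanishing on an open set. It avoids the Kelvin transform and uses mollification, an induction over monomials and the Stone--Weierstrass theorem.

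The argument closest to ours is Krylov's proof \cite{Krylov} that potentials of functions supported in an exterior annulus are dense in $C^k$ of a ball. Our first step, in which the Laplacian raises the exponent from $\alpha$ to $\alpha+2k$, is also his first step, and the same identity appears in \cite{BS}. Krylov too goes on to kernels without a singularity. He sums an exponential series, integrates in a parameter to reach all real exponents, uses the polynomial kernels $\abs{x-y}^{2m}$ to move the pole, and sums a second series to get Gaussians, which serve as an approximate identity. We reach a nonsingular kernel with one binomial series, and we need no approximate identity.

Another family of proofs uses the Caffarelli--Silvestre extension \cite{CS}. One combines it with Carleman estimates \cite{GSU}, or with analytic regularity for the degenerate extension equation as Banerjee and Garofalo do \cite{BG}. For the half-Laplacian, which corresponds to $\alpha=d-1$, the extension is harmonic and the classical reflection argument suffices. Our function $P$ has the form of the Poisson kernel of \cite{CS} at height one. Thus neither this kernel nor the appeal to analyticity is new. What we add is the observation that the binomial series carries the hypothesis directly from $\riesz f$ to $f\ast P$, for all admissible exponents, with no extra variable and no equation to study.

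\subsection{Organization of the paper}

Theorem~\ref{thm:main} and corollary~\ref{cor:partial} are proved in section~\ref{sec:proofs}. Section~\ref{sec:background} records the textbook facts that we use. Section~\ref{sec:noncompact}, on which the other proofs do not depend, supplies the estimates for theorem~\ref{thm:noncompact}.

\section{Proofs of the main results}
\label{sec:proofs}

\subsection{An overview of the proof}

Vanishing to infinite order at $x_0$ passes from $f\ast h_\alpha$ to $f\ast h_{\alpha+2k}$ by differentiation, and from these to $f\ast P$ by summation. The last function is analytic everywhere, so it is zero, and the Fourier transform gives $f=0$.

\subsection{Auxiliary results}

We need only the following standard facts; see section~\ref{sec:distributions}.

\begin{lemma}
\label{lemma:standard}
Let $f\in\cdistr(\R^d)$ and $P(y)=(1+\abs{y}^2)^{-s/2}$ with $s>d$. Then $f\ast P$ and $\widehat f$ are real analytic in $\R^d$, and $\widehat{f\ast P}=\widehat f\,\widehat P$.
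\end{lemma}

\subsection{Proofs of the results}

\begin{proof}[Proof of theorem~\ref{thm:main}]
The kernel is homogeneous, so after a translation and a dilation $x_0=0$ and $\spt(f)\subset\Omega=\{\abs{y}>1\}$. We claim that
\begin{equation}
\label{eq:vanishing}
\ip{\partial^\beta f}{h_s}=0\quad\text{for all }\beta\in\N^d\text{ and } s\in\alpha+2\N.
\end{equation}
For $s=\alpha$ this is the hypothesis, by \eqref{eq:potential}. It passes from $s$ to $s+2$ by \eqref{eq:admissible}, because
\[
s(s+2-d)\ip{\partial^\beta f}{h_{s+2}}=\ip{\partial^\beta f}{\Delta h_s}=\ip{\Delta\partial^\beta f}{h_s}=0.
\]

Fix $s\in\alpha+2\N$ with $s>d$ and let $P(y)=(1+\abs{y}^2)^{-s/2}$. In $\Omega$ we have
\begin{equation}
\label{eq:binomial}
P(y)=\abs{y}^{-s}\bigl(1+\abs{y}^{-2}\bigr)^{-s/2}=\sum_{k=0}^\infty\binom{-s/2}{k}h_{s+2k}(y).
\end{equation}
This is $h_s$ times a convergent power series in $\abs{y}^{-2}\in(0,1)$, so it converges with all derivatives uniformly on compact subsets of $\Omega$. We may therefore apply $\partial^\beta f$ term by term, and \eqref{eq:vanishing} gives
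\[
\partial^\beta(f\ast P)(0)=\ip{\partial^\beta f}{P}=0\quad\text{for all }\beta\in\N^d.
\]
But $f\ast P$ is real analytic in $\R^d$, so $f\ast P=0$ and $\widehat f\,\widehat P=0$. Since $P$ is positive and integrable, $\widehat P$ is continuous and $\widehat P(0)>0$. Thus the analytic function $\widehat f$ vanishes near the origin, and $f=0$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:partial}]
If $\varphi\in\csmooth(V)$, then $X\varphi$ is a test function supported in the set of lines meeting $V$. Hence $2\ip{I_{d-1}f}{\varphi}=\ip{Xf}{X\varphi}=0$ (see section~\ref{sec:xray}). So $I_{d-1}f$ vanishes in $V$ and theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Discussion of assumptions and methods}
\label{sec:discussion}

Admissibility is necessary. If \eqref{eq:admissible} fails, then the identity $\Delta h_s=s(s+2-d)h_{s+2}$ shows that $\Delta^kh_\alpha=0$ away from the origin for some $k$. The nonzero distribution $f=\Delta^k\delta_0$ then satisfies $f=\riesz f=0$ in $V=\R^d\setminus\{0\}$.

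The assumption $f|_V=0$ keeps the support of $f$ away from the unit ball, where \eqref{eq:binomial} diverges. This is what allows a sum of singular kernels to act on $f$ as a kernel with no singularity.

The proof needs no preliminary reductions. It never replaces $f$ by a function, and it never upgrades the vanishing of $\riesz f$ from a point to an open set. A proof based on the Stone--Weierstrass theorem has to supply these two steps, or else a density theorem in the $C^\infty$ topology, to reach theorem~\ref{thm:main}. Our only computations are the Laplacian of $\abs{y}^{-s}$ and the expansion \eqref{eq:binomial}.

\section{Distributions and integral geometry}
\label{sec:background}

\subsection{Distribution theory}
\label{sec:distributions}

A distribution $f$ with compact support in an open set $\Omega$ acts on $\smooth(\Omega)=C^\infty(\Omega)$. The action is continuous with respect to locally uniform convergence of all derivatives. If the test function depends smoothly on parameters, one may differentiate under the pairing \cite[Theorem 2.1.3 and Section 2.3]{Hormander}. In particular
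\[
\partial_x^\beta\ip{f}{g(x-\cdot)}=\ip{\partial^\beta f}{g(x-\cdot)}
\]
whenever $g$ is smooth near $x-\spt(f)$. We used this at $x=0$ for the even functions $g=h_\alpha$ and $g=P$.

To see \eqref{eq:potential} when $\alpha<d$, split $h_\alpha$ into a smooth function and a part supported in $B(0,\epsilon)$. The second part does not contribute to $f\ast h_\alpha$ at distance greater than $\epsilon$ from $\spt(f)$.

\begin{proof}[Proof of lemma~\ref{lemma:standard}]
The polynomial $1+z_1^2+\dots+z_d^2$ has positive real part in the tube $\{z\in\C^d:\abs{\im z}<1\}$, so $P$ extends holomorphically there. Differentiating under the pairing, we see that $\ip{f}{P(z-\cdot)}$ satisfies the Cauchy--Riemann equations in the tube. In the same way $\widehat f(\zeta)=\ip{f}{e^{-i\zeta\cdot(\cdot)}}$ is entire. The product formula holds for the convolution of $f$ with any tempered distribution \cite[Theorems 7.1.14 and 7.1.15]{Hormander}.
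\end{proof}

\subsection{The X-ray transform and its normal operator}
\label{sec:xray}

Parametrize oriented lines by $\theta\in S^{d-1}$ and $z\in\theta^\perp$, and let $X\varphi(z,\theta)=\int_\R\varphi(z+t\theta)\,\der t$. The formal adjoint $X^*$ integrates over all lines through a given point. Polar coordinates give
\begin{equation}
\label{eq:polar}
X^*X\varphi(x)=\int_{S^{d-1}}\int_\R\varphi(x+t\theta)\,\der t\,\der\theta=2\int_{\R^d}\frac{\varphi(y)}{\abs{x-y}^{d-1}}\,\der y
\end{equation}
whenever the last integral converges absolutely. For $f\in\cdistr(\R^d)$ one defines $Xf$ by $\ip{Xf}{\psi}=\ip{f}{X^*\psi}$. Consequently $\ip{Xf}{X\varphi}=2\ip{f}{I_{d-1}\varphi}=2\ip{I_{d-1}f}{\varphi}$ for all $\varphi\in\csmooth(\R^d)=C_c^\infty(\R^d)$, that is, $N=2I_{d-1}$.

\section{Proof of theorem~\ref{thm:noncompact}}
\label{sec:noncompact}

For $f$ as in \eqref{eq:class} and $\alpha<d$ the functions $g_\gamma\ast h_\alpha$ are locally integrable, and we set $\riesz f=\sum_\gamma\partial^\gamma(g_\gamma\ast h_\alpha)$. This does not depend on the representation \eqref{eq:class}. Indeed, let $\eta\in\csmooth(\R^d)$ equal one near the origin. By the Leibniz rule and dominated convergence, $\riesz f$ is the distributional limit of $\riesz(\eta(\cdot/R)f)$ as $R\to\infty$.

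\begin{proof}[Proof of theorem~\ref{thm:noncompact}]
Take a smooth $\chi$ which is zero near $x_0$ and equals one outside a compact subset of $V$. Then $f=\chi f$, and the Leibniz rule gives a representation \eqref{eq:class} in which every $g_\gamma$ vanishes near $x_0$. After a translation and a dilation, $x_0=0$ and $g_\gamma=0$ in $B(0,2)$. If $\varphi\in\smooth(\Omega)$ and all its derivatives are $O(\abs{y}^{-\alpha})$ at infinity, we put
\[
\ip{\partial^\beta f}{\varphi}=\sum_\gamma(-1)^{\abs{\beta}+\abs{\gamma}}\int_{\abs{y}\geq2}g_\gamma\,\partial^{\beta+\gamma}\varphi\,\der y.
\]
Differentiation under the integral gives $\partial^\beta(\riesz f)(0)=\ip{\partial^\beta f}{h_\alpha}$, and \eqref{eq:vanishing} follows as before.

Choose $s$ and $P$ as in the proof of theorem~\ref{thm:main}. For a multi-index $\mu$ we have $\partial^\mu h_t(y)=\abs{y}^{-t-\abs{\mu}}Q_\mu(t,y/\abs{y})$, where $Q_\mu$ is a polynomial of degree at most $\abs{\mu}$ in $t$. Since $s\geq\alpha$, this yields
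\[
\abs{\partial^\mu h_{s+2k}(y)}\leq C_{\mu,s}(1+k)^{\abs{\mu}}4^{-k}\abs{y}^{-\alpha},\qquad\abs{y}\geq2.
\]
The coefficients in \eqref{eq:binomial} grow at most polynomially in $k$. We may thus integrate term by term, and $\ip{\partial^\beta f}{P}=0$ for all $\beta$.

For $\abs{\im z}<1/2$ and $y\in\R^d$ we have
\begin{equation}
\label{eq:tube}
\abs{P(z-y)}\leq\bigl(\tfrac34+\abs{\re z-y}^2\bigr)^{-s/2}\leq C(1+\abs{z})^s(1+\abs{y})^{-\alpha}.
\end{equation}
Hence each $g_\gamma\ast P$ is holomorphic and of polynomial growth in this tube. The function $f\ast P=\sum_\gamma\partial^\gamma(g_\gamma\ast P)$ is therefore real analytic in $\R^d$. Its derivatives at the origin are the numbers $\ip{\partial^\beta f}{P}=0$, so $f\ast P=0$.

From $\Gamma(s/2)P(y)=\int_0^\infty t^{s/2-1}e^{-t(1+\abs{y}^2)}\,\der t$ we get
\[
\widehat P(\xi)=\frac{\pi^{d/2}}{\Gamma(s/2)}\int_0^\infty t^{(s-d)/2-1}e^{-t-\abs{\xi}^2/(4t)}\,\der t,
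\]
which is positive and smooth for $\xi\neq0$. So every Schwartz function $\varphi$ with $\widehat\varphi\in\csmooth(\R^d\setminus\{0\})$ equals $P\ast\psi$ for some Schwartz function $\psi$. By \eqref{eq:tube} and Fubini's theorem, $\ip{f}{\varphi}=\ip{f\ast P}{\psi}=0$. Thus the tempered distribution $\widehat f$ is supported at the origin and $f$ is a polynomial. Since $f|_V=0$, we conclude that $f=0$.
\end{proof}

\end{document}
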